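\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sign}{{\mathrm{sign}}}
\newcommand{\SYT}{{\mathrm{SYT}}}
\newcommand{\symm}{{\mathfrak{S}}}
\newcommand{\WWW}{{\mathcal{W}}}
\newcommand{\tworow}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}

\begin{document}

\title[Web positivity of polytabloids, one column at a time]
{Web positivity of polytabloids, one column at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rhoades's theorem that the standard polytabloids of
shape $(n,n)$ are nonnegative integer combinations of webs. Deleting one column
of a tableau gives a subtraction-free recursion, which follows directly from the
rule defining the action of $\symm_{2n}$ on webs. The same recursion shows that
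the transition matrix is unitriangular and locates its nonzero entries.
\end{abstract}

\maketitle

\section{Main}
\label{Main}

This note gives a simpler proof that the polytabloid basis of the irreducible
$\symm_{2n}$-module of shape $(n,n)$ expands positively in the web basis. The
result was conjectured by Russell and Tymoczko \cite[Conj.~5.8]{RT} and first
proved by Rhoades \cite{R}. We begin with the two bases.

An {\em $(n,n)$-tableau} is a $2 \times n$ array $T$ containing each element of
$[2n] := \{1, \dots, 2n\}$ once. It is {\em column-increasing} if the smaller
entry of each column is on top, and {\em standard} if its rows increase as well.
The group $\symm_{2n}$ permutes the entries. The {\em tabloid} $\{T\}$ records
only the set of entries in each row. If $C_T$ is the group of permutations
preserving each column of $T$, the {\em polytabloid} of $T$ is the formal sum
\begin{equation}
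v_T := \sum_{\sigma \in C_T} \sign(\sigma) \, \{ \sigma(T) \}.
\end{equation}
It satisfies $\sigma.v_T = v_{\sigma(T)}$ for all $\sigma \in \symm_{2n}$, and it
does not depend on the order of the columns of $T$. The complex span $V_n$ of
the polytabloids is the irreducible module of shape $(n,n)$. The $v_T$ indexed
by the set $\SYT(n,n)$ of standard tableaux form its {\em polytabloid basis}.

A {\em web} of order $n$ is a partition of $[2n]$ into pairs, called {\em arcs},
with no two arcs of the form $\{a,c\}$ and $\{b,d\}$ for $a<b<c<d$. Write
$\WWW_n$ for the set of these webs, and $W_n$ for the complex vector space with
{\em web basis} $\{w_M \,:\, M \in \WWW_n\}$. The transposition $s_i = (i,i+1)$
acts by
\begin{equation}
\label{action}
s_i.w_M = \begin{cases}
-w_M & \text{if $\{i,i+1\}$ is an arc of $M$,} \\
w_M + w_{M'} & \text{if $M$ has two distinct arcs $\{a,i\}$ and $\{b,i+1\}$,}
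\end{cases}
\end{equation}
where $M'$ has $\{a,b\}$ and $\{i,i+1\}$ in place of those two arcs. This rule
makes $W_n$ an $\symm_{2n}$-module isomorphic to $V_n$ \cite{PPR}.

Let $T_0$ be the standard tableau with columns $\{1,2\}, \{3,4\}, \dots$, and let
$M_0$ be the web with these arcs. There is exactly one isomorphism
$\varphi: V_n \to W_n$ with $\varphi(v_{T_0}) = w_{M_0}$
\cite[Cor.~5.4]{RT}.\footnote{For completeness: by \eqref{action}, a difference
$s_i.w - w$ involves only webs with the arc $\{i,i+1\}$. If $w$ is the image of
$v_{T_0}$ under any isomorphism and $i$ is odd, this difference is $-2w$. So $w$
is a nonzero multiple of $w_{M_0}$, and we rescale. Uniqueness holds because
$v_{T_0}$ generates $V_n$.}
For every $(n,n)$-tableau $T$, put
\begin{equation}
p_T := \varphi(v_T) = \sum_{M \in \WWW_n} a_{TM} \, w_M.
\end{equation}

\begin{theorem} (Rhoades \cite[Thm.~1.2]{R})
\label{positive}
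For all $T \in \SYT(n,n)$ and $M \in \WWW_n$, the coefficient $a_{TM}$ is a
nonnegative integer.
\end{theorem}

Our argument also recovers the known description of the nonzero coefficients.
If $X$ is a web or a column-increasing tableau, call the smaller member of each
arc or column an {\em opener} and the larger a {\em closer}. Let $h_X(t)$ be the
number of openers minus the number of closers in $[t]$. The function $h_X$ is a
Dyck path, and each Dyck path of length $2n$ comes from exactly one web and
exactly one standard tableau. We compare paths pointwise.

\begin{theorem} (Russell--Tymoczko \cite{RT}, Im--Zhu \cite{IZ})
\label{support}
Let $T \in \SYT(n,n)$ and $M \in \WWW_n$. Then $a_{TM} > 0$ if and only if
$h_M \leq h_T$, and $a_{TM} = 1$ if $h_M = h_T$. In particular, the matrix
$(a_{TM})$ is unitriangular for a suitable order on the bases.
\end{theorem}

Earlier work on Theorem~\ref{positive} falls into three groups.
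\begin{itemize}
\item Rhoades \cite{R} introduces a third module, spanned by products of
$2 \times 2$ minors indexed by arbitrary perfect matchings. He resolves crossings
with the Pl\"ucker relation, using the fact that both resolutions have fewer
crossings. He then identifies this module with $W_n$, and fixes a sign by
appealing to the unitriangularity theorem of \cite{RT}.
\item Im and Zhu \cite{IZ} build on that argument to find the nonzero $a_{TM}$,
and Hwang, Jang, and Oh \cite{HJO} build on it to show that $a_{TM}$ counts
certain permutations. Nakamigawa \cite{N} had studied the same process of
resolving crossings for chord diagrams.
\item More general statements have been reached with more machinery. Heard and
Kujawa \cite{HK} treat Hecke algebras and all two-row shapes through a diagram
calculus for quantum groups. Spink and Tewari \cite{ST} obtain positivity from a
degeneration to a Springer fiber. Goertzen and Williamson \cite[Sec.~5]{GW}
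point out a route through parabolic Kazhdan--Lusztig polynomials.
\end{itemize}

Our plan is to stay inside the web modules and induct on $n$. We delete the
column of $T$ containing the smallest bottom entry, and write $p_T$ as a sum of
vectors $p_U$ of order $n-1$, each with one short arc inserted. This takes only
two identities, both read off from \eqref{action}. The proof has no third module,
no Pl\"ucker or Garnir relation, no count of crossings, and no sign to determine.
Unitriangularity, an input in \cite{R}, becomes a consequence.
Section~\ref{Proof} is the whole proof of Theorem~\ref{positive}.

\section{Proof of Theorem~\ref{positive}}
\label{Proof}

Let $n \geq 2$ and $1 \leq i \leq 2n-1$. For $N \in \WWW_{n-1}$, form the web
$\iota_i(N) \in \WWW_n$ by adding $2$ to every label $\geq i$ and inserting the
arc $\{i,i+1\}$. We also write $\iota_i : W_{n-1} \to W_n$ for the linear map
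$w_N \mapsto w_{\iota_i(N)}$. Regard $\symm_m$ as the group of permutations
fixing all letters greater than $m$. As maps $W_{n-1} \to W_n$, we have
\begin{align}
\sigma \, \iota_i &= \iota_i \, \sigma
 && (\sigma \in \symm_{i-1}), \label{commute} \\
s_i \, \iota_{i+1} &= \iota_i + \iota_{i+1} = s_{i+1} \, \iota_i
 && (1 \leq i \leq 2n-2). \label{slide}
\end{align}
Equation~\eqref{commute} holds because the rule \eqref{action} for
$s_1, \dots, s_{i-2}$ does not touch the inserted arc. For \eqref{slide}, observe
that $\iota_i(N)$ and $\iota_{i+1}(N)$ differ in just two arcs. For some $b$, the
first has $\{i,i+1\}$ and $\{i+2,b\}$, while the second has $\{i,b\}$ and
$\{i+1,i+2\}$. By \eqref{action}, applying $s_{i+1}$ to the first or $s_i$ to the
second gives the sum of the two.

Insertion makes sense for tableaux too. For an $(n-1,n-1)$-tableau $U$, form
$\iota_i(U)$ by adding $2$ to every entry $\geq i$ and appending the column
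$\tworow{i}{i+1}$ on the right.

\begin{lemma}
\label{insert}
We have $p_{\iota_i(U)} = \iota_i \, p_U$ for all $U$ and $i$.
\end{lemma}

\begin{proof}
We use downward induction on $i$. For $i = 2n-1$ and $U = T_0$, both sides equal
$w_{M_0}$. Acting by $\symm_{2n-2}$ and using \eqref{commute} gives the case
$i = 2n-1$ for every $U$.

For $i < 2n-1$, the tableaux $s_{i+1}(\iota_i(U))$ and $s_i(\iota_{i+1}(U))$ are
equal: each has last column $\tworow{i}{i+2}$, with its other entries in the same
relative order as those of $U$. By the induction hypothesis and \eqref{slide},
\begin{equation*}
s_{i+1} \, p_{\iota_i(U)} = s_i \, p_{\iota_{i+1}(U)}
= s_i \, \iota_{i+1} \, p_U = s_{i+1} \, \iota_i \, p_U.
\end{equation*}
Now cancel $s_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
We show by induction on $n$ that $p_T$ is a nonnegative integer combination of
webs for every column-increasing $T$. If $n = 1$, then $T = T_0$ and
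$p_T = w_{M_0}$.

Let $n \geq 2$. Let $k+1$ be the smallest entry in the bottom row of $T$, and let
$r \leq k$ be the entry above it. Delete this column and renumber the remaining
entries in increasing order. This gives a column-increasing tableau $U$ whose top
row contains $1, \dots, k-1$.

Let $c_j := s_r s_{r+1} \cdots s_{j-1} \in \symm_j$ be the cycle
$(r, r+1, \dots, j)$, with $c_j$ the identity for $j \leq r$. Up to the order of
its columns, $T$ is $c_k(\iota_k(U))$. So $p_T = c_k \, \iota_k \, p_U$ by
Lemma~\ref{insert}. For $r < j \leq k$, Equations~\eqref{slide} and
\eqref{commute} give
\begin{equation*}
c_j \, \iota_j = c_{j-1} \, s_{j-1} \, \iota_j
= c_{j-1} (\iota_{j-1} + \iota_j)
= c_{j-1} \, \iota_{j-1} + \iota_j \, c_{j-1}.
\end{equation*}
Iterating down to $c_r \, \iota_r = \iota_r$, we obtain
\begin{equation}
\label{recursion}
p_T = \sum_{j=r}^{k} \iota_j \, p_{U_j},
\qquad \text{where } U_j := c_{j-1}(U).
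\end{equation}
The cycle $c_{j-1}$ only rearranges the letters $1, \dots, k-1$. These lie in the
top row of $U$ and are smaller than every bottom entry, so each $U_j$ is
column-increasing. By induction each $p_{U_j}$ is a nonnegative integer
combination of webs. Since $\iota_j$ sends webs to webs, so is $p_T$.
\end{proof}

As an example, write $[14|23]$ for the basis vector of the web with arcs
$\{1,4\}$ and $\{2,3\}$, and so on. For $T = \tworow{1&2&3}{4&5&6}$ we have
$r = 1$ and $k = 3$, with $U_1 = U_2 = \tworow{1&2}{3&4}$ and
$U_3 = \tworow{2&1}{3&4}$. In order $2$, the recursion gives
$p_{U_1} = p_{U_2} = [12|34] + [14|23]$ and $p_{U_3} = [14|23]$. Hence
\begin{equation*}
p_T = \bigl( [12|34|56] + [12|36|45] \bigr)
+ \bigl( [14|23|56] + [16|23|45] \bigr) + [16|25|34].
\end{equation*}

\section{Proof of Theorem~\ref{support}}
\label{Support}

We induct on $n$ again, the case $n = 1$ being clear. Let $T$ be
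column-increasing, and keep the notation of \eqref{recursion}. Taking
coefficients there gives
\begin{equation}
\label{coefficients}
a_{TM} = \sum a_{U_j N},
\end{equation}
where the sum is over all pairs $(j,N)$ with $r \leq j \leq k$ and
$\iota_j(N) = M$. Each $U_j$ has the same top entries as $U$, so $h_{U_j} = h_U$.

Let $j \leq k$ and $N \in \WWW_{n-1}$. The paths $h_T$ and $h_U$ take their
largest possible value $t$ at every $t \leq k$ and every $t \leq k-1$,
respectively. For $t \geq k+1$ we have $h_T(t) = h_U(t-2)$ and
$h_{\iota_j(N)}(t) = h_N(t-2)$. Also, $j+1$ is a closer of $\iota_j(N)$, while
the first closer of $T$ is $k+1$. Therefore
\begin{equation}
\label{paths}
\begin{aligned}
h_{\iota_j(N)} \leq h_T \quad &\Longleftrightarrow \quad h_N \leq h_U, \\
h_{\iota_j(N)} = h_T \quad &\Longleftrightarrow \quad
h_N = h_U \text{ and } j = k.
\end{aligned}
\end{equation}
By \eqref{recursion}, \eqref{paths}, and induction, every web $M$ appearing in
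$p_T$ has $h_M \leq h_T$, and the web with $h_M = h_T$ has coefficient $1$. This
holds for all column-increasing $T$.

It remains to show that $a_{TM} > 0$ when $T$ is standard and $h_M \leq h_T$. In
this case $r = 1$ and $U$ is standard. Let $j+1$ be the first closer of $M$. Then
$j \leq k$ because $h_M \leq h_T$, and $\{j,j+1\}$ is an arc because $M$ is
noncrossing. So $M = \iota_j(N)$ for some web $N$, and $a_{UN} > 0$ by
\eqref{paths} and induction.

The letters $1, \dots, j-1$ are openers of $N$, so $N$ has no arc $\{i,i+1\}$
with $i \leq j-2$. By \eqref{action}, none of $s_1, \dots, s_{j-2}$ changes the
coefficient of $w_N$ in any vector. Hence $a_{U_j N} = a_{UN} > 0$. The other
terms of \eqref{coefficients} are nonnegative by Section~\ref{Proof}, so
$a_{TM} > 0$. \qed

\section{Acknowledgments}
\label{Acknowledgments}

Both theorems are due to the authors named in their statements; this note
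contributes only the proofs. The maps $\iota_i$ are the cups of the
Temperley--Lieb calculus, and \eqref{slide} is a familiar instance of Kauffman's
skein relation \cite{K}. Our use of all column-increasing tableaux parallels the
use of all perfect matchings in \cite{R}.

Translated into the model of \cite{R}, Lemma~\ref{insert} is known (see also
\cite{IZ}), and \eqref{recursion} amounts to resolving crossings in one
particular order. The simplification is that this recursion lowers $n$ in every
term and can be derived without the model. The closest precursor we know is
\cite[Prop.~3.8]{IZ}. There, one sequence of resolutions along an extreme arc
produces a short arc, which is removed in an induction on $n$. That argument
exhibits a single term and relies on \cite{R} for the nonnegativity of the rest.

\end{document}
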